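\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\ed}{ed}

\def\GG{{\mathbb G}}
\def\CC{{\mathbb C}}
\def\KK{{\mathbb K}}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\FF{{\mathbb F}}
\def\PP{{\mathbb P}}
\def\AA{{\mathbb A}}
\def\git{/\!\!/}

\begin{document}
\title{On rigidity of rings of invariants}
\author{Claude}
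\date{Autonomous unpublished manuscript}

\begin{abstract}
An affine variety is called rigid if the additive group cannot act on it non-trivially. Let a reductive group $G\subseteq\GL(V)$ act freely and with closed orbits outside a subset of codimension two. We prove that $V\git G$ is rigid whenever $G$ contains a finite subgroup of essential dimension $\dim V$. For $p$-groups of nilpotency class two we obtain a complete classification: $V/G$ is rigid if and only if $G$ has no faithful representation of smaller dimension. We also show that the algebras of invariants of spinors for $\Spin_n$, $n\ge 21$, and of tensors in $(\KK^q)^{\otimes r}$, where $q$ is a prime power and $r\ge 5$, are rigid factorial algebras.
\end{abstract}

\maketitle

\section{Introduction}

We work over an algebraically closed field $\KK$ of characteristic zero and write $\GG_a$ for its additive group. An affine variety $X$ is rigid if every regular $\GG_a$-action on $X$ is trivial. In algebraic terms, zero is the only locally nilpotent derivation of $\KK[X]$; see~\cite{F}.

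Rigidity has been studied mostly for hypersurfaces. Pham--Brieskorn surfaces are treated in~\cite{KZ} and cones over smooth cubic surfaces in~\cite{CPW}; see~\cite{Ch} for a recent survey. Arzhantsev~\cite{A} determined the rigid factorial trinomial hypersurfaces, and Gaifullin~\cite{G} removed the assumption of factoriality. The simplest rigid factorial trinomial hypersurface is
$$
x^2+y^3+z^5=0,
$$
the quotient of the plane by the binary icosahedral group.

This note concerns quotients of vector spaces of arbitrary dimension. Let $V\ne 0$ be a finite-dimensional vector space, $G\subseteq\GL(V)$ be a reductive group, possibly disconnected or finite, and $V\git G=\Spec\KK[V]^G$. Equations of $V\git G$ are seldom known, and in general there is no action of a large torus. Moreover, $V\git G$ is unirational and has rational singularities~\cite{Bo}, so the obstruction of~\cite{FZ} does not apply.

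Let $V^\circ$ be the set of points of $V$ with closed $G$-orbit and trivial stabilizer. We say that $G$ is \emph{small} if $V\setminus V^\circ$ has codimension at least $2$. For a finite group this means that $G$ contains no pseudo-reflection.

The \emph{essential dimension} $\ed(H)$ of a finite group $H\subseteq\GL(V)$ is the least dimension of a variety $P$ with a faithful $H$-action and a dominant equivariant rational map $V\dashrightarrow P$. It does not depend on the faithful module $V$, see~\cite{BR}.

\begin{theorem}\label{tmain}
Let $G\subseteq\GL(V)$ be a small reductive group. If $G$ contains a finite subgroup $H$ with $\ed(H)=\dim V$, then $V\git G$ is rigid.
\end{theorem}

It follows that every affine variety with a singular point analytically isomorphic to the vertex of $V\git G$ is rigid, and that $\Aut(V\git G)$ is a finite extension of a torus (Corollaries~\ref{cloc} and~\ref{caut}).

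The quotient of $V$ by a finite abelian group is a toric variety and is never rigid. For $p$-groups of nilpotency class two, that is, with central commutator subgroup, we show that the condition of Theorem~\ref{tmain} is also necessary.

\begin{theorem}\label{tclass}
Let $G\subseteq\GL(V)$ be a finite $p$-group of nilpotency class at most two without pseudo-reflections. Then $V/G$ is rigid if and only if $G$ has no faithful representation of dimension less than $\dim V$.
\end{theorem}

For a connected semisimple group the algebra of invariants is factorial. Theorem~\ref{tmain} applies to two classical series of such algebras.

\begin{theorem}\label{tconn}
The factorial variety $V\git G$ is rigid in the following cases:
\begin{enumerate}
\item $V=(\KK^q)^{\otimes r}$, where $q\ge 2$ is a prime power and $r\ge 5$, and $G$ is the image of $(\SL_q)^r$;
\item $V$ is the spin module ($n$ odd) or a half-spin module ($n$ even) of $\Spin_n$, where $n\ge 21$, and $G$ is the image of $\Spin_n$.
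\end{enumerate}
\end{theorem}

Let us describe the closest earlier work. Cheltsov, Dubouloz and Park~\cite{CDP} restrict automorphisms of affine varieties by means of the $\alpha$-invariant of the boundary. For finite quotients this method requires the singularity to be weakly exceptional. That holds for Heisenberg groups in prime dimension~\cite[Theorem~1.15]{CS}, but fails as soon as there is a semi-invariant of positive degree less than $\dim V$. Koll\'ar~\cite{K} computes $\Aut(V/G)$ for several series of finite irreducible groups. He shows that a non-linear equivariant automorphism of $V$ yields a non-dominant equivariant rational self-map of $\PP(V)$, so for irreducible finite groups the idea of compressing the action is already present there. Our argument also covers reducible representations and groups of positive dimension. For the latter, automorphisms of the quotient need not lift to $V$, see~\cite{S}.

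The proof of Theorem~\ref{tmain} uses no lifting. Since $G$ is small, a general $\GG_a$-orbit on $V\git G$ lies in the open set over which the quotient map is a $G$-torsor. By a theorem of Raghunathan and Ramanathan~\cite{RR}, this torsor is constant along the orbits. So it descends to the space of orbits, and $\ed(H)<\dim V$. The applications rely on the computation of the essential dimension of $p$-groups by Karpenko and Merkurjev~\cite{KM}.

The last section deals with the projective variety $\Proj\KK[V]^G$. We obtain unirational Fano varieties of Picard rank one that contain no cylinder and have arbitrarily small $\alpha$-invariant.

We close the Introduction with the limits of these results. Smallness cannot be dropped, as the reflection representation of the dihedral group of order $8$ shows. We do not obtain a criterion for all groups, and the condition of Theorem~\ref{tmain} is not necessary in general: the variety $\CC^3/\PSL_2(\FF_7)$ is rigid by~\cite{K}, while $\ed(\PSL_2(\FF_7))=2$ by~\cite{D}. In Theorem~\ref{tconn}, the bounds on $r$ and $n$ serve only to check smallness, and we have not tried to make them optimal.

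\section{Preliminaries}

We use the following result in all our applications.

\begin{theorem}[\cite{KM}]\label{tkm}
The essential dimension of a finite $p$-group over $\KK$ equals the least dimension of its faithful representations.
\end{theorem}

The next two lemmas are standard.

\begin{lemma}\label{lchar}
Let $G$ be a finite group of nilpotency class at most two with center $Z(G)$. Let $N$ be a normal subgroup acting faithfully on an irreducible $G$-module $U$. Then $A=N\cap Z(G)$ acts on $U$ through a faithful character $\theta\colon A\to\KK^\times$, and the character $\chi_U$ vanishes on $N\setminus A$.
\end{lemma}

\begin{proof}
The first claim is Schur's Lemma. For $g\in N\setminus A$ choose $x\in G$ with $a=xgx^{-1}g^{-1}\ne 1$. Then $a\in A$ and
$$
\chi_U(g)=\chi_U(ag)=\theta(a)\chi_U(g).
$$
Since $\theta(a)\ne 1$, we have $\chi_U(g)=0$.
\end{proof}

\begin{lemma}\label{lcov}
Let $U$ and $E$ be modules over a finite group $G$, let $N$ be the kernel of the action on $U$, and let $e_0\in E^N$. Then $e_0$ lies in the image of an equivariant polynomial map $U\to E$.
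\end{lemma}

\begin{proof}
Choose $u_0\in U$ with stabilizer $N$. Take $f\in\KK[U]$ that equals $1$ at $u_0$ and vanishes at the other points of $Gu_0$. The map
$$
u\mapsto\frac{1}{|N|}\sum_{g\in G}f(g^{-1}u)\,ge_0
$$
is equivariant and sends $u_0$ to $e_0$.
\end{proof}

\begin{lemma}\label{lheis}
Let $H\subseteq\GL(V)$ be a non-trivial irreducible finite $p$-group in which all commutators are scalar. Then $\ed(H)=\dim V$.
\end{lemma}

\begin{proof}
The center $Z(H)$ is cyclic, and its subgroup of order $p$ lies in every non-trivial normal subgroup of $H$. So every faithful $H$-module has a faithful irreducible summand $W$. Lemma~\ref{lchar} with $N=H$ and the orthogonality relations give
$$
(\dim W)^2=[H:Z(H)]=(\dim V)^2.
$$
It remains to apply Theorem~\ref{tkm}.
\end{proof}

Now we construct the $\GG_a$-actions needed for Theorem~\ref{tclass}.

\begin{proposition}\label{pnon}
Let $G\subseteq\GL(V)$ be a finite $p$-group of nilpotency class at most two. If $G$ has a faithful representation of dimension less than $\dim V$, then $V/G$ is not rigid.
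\end{proposition}

\begin{proof}
It suffices to find a non-trivial $\GG_a$-action on $V$ commuting with $G$. Indeed, the fibers of $V\to V/G$ are finite, so the induced action on $V/G$ is non-trivial. Let $V=V_1\oplus\ldots\oplus V_r$ be a decomposition into irreducible modules.

Suppose first that $V'=\bigoplus_{j\ne i}V_j$ is faithful for some $i$. Lemma~\ref{lcov} provides a nonzero equivariant polynomial map $c\colon V'\to V_i$, and we take the action
$$
t\cdot(v,u)=(v,u+tc(v)),\qquad v\in V',\ u\in V_i.
$$

From now on we assume that no summand can be omitted in this way. Let $C=\{z\in Z(G): z^p=1\}$. Its character group $C^*$ is a vector space over $\FF_p$. Every non-trivial normal subgroup of $G$ meets $C$ non-trivially. Thus a module is faithful if and only if the characters by which $C$ acts on its irreducible summands span $C^*$. So the characters $\xi_1,\ldots,\xi_r$ of $C$ on $V_1,\ldots,V_r$ form a basis of $C^*$. For the same reason a faithful module of least dimension has exactly $r$ irreducible summands $W_1,\ldots,W_r$, and the corresponding characters $\eta_1,\ldots,\eta_r$ form another basis.

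The transition matrix has nonzero determinant. Hence, after renumbering the $W_j$, the vector $\xi_i$ occurs in the expansion of $\eta_i$ with a nonzero coefficient for each $i$. Since $\sum\dim W_j<\sum\dim V_j$, there is an index $i$ with $\dim W_i<\dim V_i$. Put
$$
U=V_i,\qquad W=W_i,\qquad V'=\bigoplus_{j\ne i}V_j.
$$
Both $V'\oplus U$ and $V'\oplus W$ are faithful. So the kernel $N$ of the action on $V'$ acts faithfully on $U$ and on $W$.

By Lemma~\ref{lchar}, the group $A=N\cap Z(G)$ is cyclic and acts on $U$ and $W$ through faithful characters. Replacing $W$ by a Galois conjugate module, which has the same dimension and kernel, we may assume that these two characters coincide. The number $m=\dim U/\dim W$ is a power of $p$, and $m\ge 2$. By Lemma~\ref{lchar} again, the characters of $U$ and $W^{\oplus m}$ agree on $N$. Thus these modules are isomorphic over $N$.

Applying Lemma~\ref{lcov} to such an isomorphism, we obtain a $G$-equivariant polynomial map
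$$
\varphi\colon V'\to\Hom(W^{\oplus m},U)
$$
whose general value is invertible. The determinant of $\varphi$ with respect to fixed bases is a nonzero semi-invariant, so $h=(\det\varphi)^{|G|}$ is an invariant. As $m\ge 2$, there is a nonzero $G$-endomorphism $e$ of $W^{\oplus m}$ with $e^2=0$. Then
$$
\nu(v)=h(v)\,\varphi(v)\,e\,\varphi(v)^{-1}
$$
is a nonzero equivariant polynomial map $V'\to\End(U)$ with $\nu(v)^2=0$. The required action is
$$
t\cdot(v,u)=(v,u+t\nu(v)u),\qquad v\in V',\ u\in U.
$$
\end{proof}

\section{Torsors over cylinders}

A \emph{cylinder} in an irreducible variety is a non-empty open subset isomorphic to $Z\times\AA^1$ for some variety $Z$. Torsors are understood in the \'etale topology.

\begin{theorem}[{\cite{RR}, see also \cite[Section~4]{CGP}}]\label{trr}
Let $L$ be a connected reductive group over a field $F$ of characteristic zero. Then every $L$-torsor over $\AA^1_F$ is pulled back from $\Spec F$.
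\end{theorem}

In~\cite{RR} the torsor is assumed to become trivial over the separable closure of $F$. In characteristic zero this is automatic by Steinberg's theorem. We need the following well-known extension to disconnected groups.

\begin{lemma}\label{lconst}
Let $G$ be a reductive group, $Z$ be an irreducible variety and $U\to Z\times\AA^1$ be a $G$-torsor. Then, after shrinking $Z$, there is a $G$-equivariant isomorphism $U\cong P\times\AA^1$, where $P$ is the restriction of $U$ to $Z\times\{0\}$.
\end{lemma}

\begin{proof}
It suffices to construct an isomorphism of torsors over the field $F=\KK(Z)$, since it extends over an open subset of $Z$. The group $L=\Aut_G(P_F)$ is an $F$-form of $G$. The scheme
$$
I=\Isom_G(P_F\times\AA^1,\,U_F)
$$
is an $L$-torsor over $\AA^1_F$ with an $F$-point $y$ above $0$.

Let $L^0$ be the neutral component of $L$. The morphism $I/L^0\to\AA^1_F$ is finite and \'etale. The component of $I/L^0$ containing the image of $y$ is geometrically connected. It maps isomorphically onto $\AA^1_F$, because the affine line in characteristic zero is geometrically simply connected. The preimage of this component in $I$ is an $L^0$-torsor over $\AA^1_F$ containing $y$. By Theorem~\ref{trr}, this torsor is trivial. Hence $I$ has a section.
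\end{proof}

\begin{proposition}\label{pcyl}
Let $G\subseteq\GL(V)$ be a reductive group containing a finite subgroup $H$ with $\ed(H)=\dim V$. Let $Y$ be an irreducible variety and $Y^\circ\subseteq Y$ be a dense open subset whose complement has codimension at least $2$. Assume that some $G$-invariant open subset of $V$ is a $G$-torsor over $Y^\circ$. Then $Y$ contains no cylinder.
\end{proposition}

\begin{proof}
Suppose that $Z\times\AA^1\subseteq Y$ is a cylinder. The set $(Z\times\AA^1)\setminus Y^\circ$ has dimension at most $\dim Z-1$, so its projection is not dense in $Z$. Shrinking $Z$, we may assume that $Z\times\AA^1\subseteq Y^\circ$.

Let $U\subseteq V$ be the preimage of the cylinder. By Lemma~\ref{lconst}, we may assume that $U\cong P\times\AA^1$, where $P\to Z$ is a $G$-torsor. The projection defines a dominant $H$-equivariant rational map $V\dashrightarrow P$. The group $H$ acts on $P$ freely and $\dim P=\dim V-1$. This contradicts the equality $\ed(H)=\dim V$.
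\end{proof}

\section{Proofs of Theorems~\ref{tmain} and~\ref{tclass}}

Put $X=V\git G$ and let $\pi\colon V\to X$ be the quotient morphism. By Luna's slice theorem~\cite{L}, the set $X^\circ=\pi(V^\circ)$ is open, $\pi^{-1}(X^\circ)=V^\circ$, and $V^\circ\to X^\circ$ is a $G$-torsor. The morphism $\pi$ is surjective, and all its fibers have dimension at least $\dim V-\dim X$. Since $G$ is small, it follows that $X\setminus X^\circ$ has codimension at least $2$. By Proposition~\ref{pcyl}, the variety $X$ contains no cylinder.

Let $\delta$ be a nonzero locally nilpotent derivation of $\KK[X]$. Choose $s\in\KK[X]$ with $h=\delta(s)\ne 0$ and $\delta(h)=0$. By the Slice Theorem~\cite[Chapter~1]{F}, the localization $\KK[X]_h$ is the polynomial ring in $s$ over $(\ker\delta)_h$. So $\{h\ne 0\}$ is a cylinder in $X$. This contradiction proves Theorem~\ref{tmain}.

The ``if'' part of Theorem~\ref{tclass} follows from Theorems~\ref{tmain} and~\ref{tkm} with $H=G$. It holds for $p$-groups of any nilpotency class. The ``only if'' part is Proposition~\ref{pnon}.

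\begin{example}
Let $G=Q_8\times Q_8$, where $Q_8$ is the quaternion group. Let $U_1$ and $U_2$ be the two-dimensional irreducible modules of the factors. The modules
$$
U_1\oplus U_2\qquad\text{and}\qquad U_1\oplus(U_1\otimes U_2)
$$
are faithful and have no proper faithful submodule. The quotient of the first one is rigid, and the quotient of the second one is not.
\end{example}

Write $R=\KK[V]^G=\bigoplus_{d\ge 0}R_d$ and $o=\pi(0)$.

\begin{corollary}\label{cloc}
Let $G$ be as in Theorem~\ref{tmain}. Suppose that the completed local ring of an irreducible affine variety $X'$ at some point is isomorphic, as a $\KK$-algebra, to that of $X$ at $o$. Then $X'$ is rigid.
\end{corollary}

\begin{proof}
We regard $\KK[X']$ as a dense subalgebra of $\widehat R=\prod_d R_d$. A nonzero locally nilpotent derivation $\delta$ of $\KK[X']$ extends to a continuous derivation of $\widehat R$. Since $R$ is finitely generated, we have
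$$
\delta=\delta_k+\delta_{k+1}+\ldots,
$$
where $\delta_i$ is a homogeneous derivation of $R$ of degree $i$ and $\delta_k\ne 0$. Every nonzero $f\in R_d$ is the lowest term of some $a\in\KK[X']$. The component of degree $d+mk$ of $\delta^m(a)$ is $\delta_k^m(f)$. So $\delta_k$ is locally nilpotent, which contradicts Theorem~\ref{tmain}.
\end{proof}

\begin{corollary}\label{caut}
Let $G$ be as in Theorem~\ref{tmain}. Then $\Aut(X)$ contains an algebraic torus as a normal subgroup of finite index. If $G$ is finite, then $\Aut(X)=N_{\GL(V)}(G)/G$.
\end{corollary}

\begin{proof}
Since $X$ is rigid, there is a torus $\mathbb T\subseteq\Aut(X)$ containing all other tori~\cite[Theorem~2.1]{AG}. It is normal and contains the image of the group of homotheties of $V$. So $o$ is the unique fixed point of $\mathbb T$. Hence every automorphism fixes $o$ and permutes the weights of $\mathbb T$ on the cotangent space at $o$. These finitely many weights generate the character lattice. Thus the centralizer of $\mathbb T$ has finite index in $\Aut(X)$. This centralizer preserves the grading of $R$, so it is a linear algebraic group. It contains no copy of $\GG_a$, so its neutral component is $\mathbb T$.

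Let $G$ be finite. Rigidity implies $V^G=0$. By~\cite[Theorem~1]{K}, the group $\Aut(X)$ is a semidirect product of two subgroups. One is the group $N_{\GL(V)}(G)/G$ of graded automorphisms. The other is the group of equivariant automorphisms of $V$ tangent to the identity at $0$. The first has finite index, so the second is finite. Being torsion-free, it is trivial.
\end{proof}

\section{Proof of Theorem~\ref{tconn}}\label{sconn}

We have to find the subgroup $H$ and to check that $G$ is small. The equality $\ed(G)=\dim V-\dim G$ behind these examples is known, see~\cite{BRV} for spinors and~\cite{CR} for tensors. Our choice of $H$ in $\Spin_n$ follows~\cite{BRV}.

For use in the next section we prove slightly more than smallness. Put $\widehat G=\KK^\times\cdot G\subseteq\GL(V)$. Let $V^{\circ\circ}$ be the set of points of $V^\circ$ whose stabilizer in $\widehat G$ is trivial.

\begin{lemma}\label{lsmall}
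Let $G\subseteq\GL(V)$ be a non-trivial connected semisimple group with a maximal torus $T$ and with $u$ positive roots. Assume that
\begin{enumerate}
\item[(a)] every eigenspace of a non-scalar element of $T$ has codimension at least $2u+2$;
\item[(b)] every non-trivial one-parameter subgroup of $T$ has at least $u+2$ negative weights on $V$, counted with multiplicities.
\end{enumerate}
Then $V\setminus V^{\circ\circ}$ has codimension at least $2$. In particular, $G$ is small.
\end{lemma}

\begin{proof}
Suppose that $v$ has a non-closed orbit or an infinite stabilizer. By the Hilbert--Mumford criterion, $v\in G\cdot E$, where $E$ is the sum of the non-negative weight spaces of a non-trivial one-parameter subgroup of $T$. The space $E$ is invariant under a Borel subgroup. Hence
$$
\dim G\cdot E\le u+\dim E\le\dim V-2.
$$

Now suppose that $v$ has a closed orbit and a finite stabilizer, but $v\notin V^{\circ\circ}$. Then $gv=cv$ for some non-scalar $g\in G$ and some $c\in\KK^\times$. There is a homogeneous invariant of positive degree that does not vanish at $v$, so $c$ is a root of unity. Thus $g$ has finite order and is conjugate to an element $t\in T$. We get $v\in G\cdot E$, where $E$ is an eigenspace of $t$. Since $E$ is $T$-invariant,
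$$
\dim G\cdot E\le 2u+\dim E\le\dim V-2.
$$
In both cases $E$ is a sum of weight spaces of $T$, so only finitely many subspaces $E$ occur.
\end{proof}

\emph{Tensors.} Let $q$ be a power of a prime $p$ and $\zeta$ be a primitive $q$th root of unity. Consider the operators
$$
e_i\mapsto e_{i+1}\qquad\text{and}\qquad e_i\mapsto\zeta^ie_i,\qquad i\in\ZZ/q\ZZ,
$$
on $\KK^q$. If $p=2$, multiply both by a primitive root of unity of order $2q$. The resulting operators generate an irreducible finite $p$-subgroup of $\SL_q$ with scalar commutators. Let $H\subseteq G$ be the image of the product of $r$ copies of this subgroup. It is irreducible on $V$, so $\ed(H)=\dim V$ by Lemma~\ref{lheis}.

Here $u=rq(q-1)/2$, and the standard basis of $V$ is indexed by $(\ZZ/q\ZZ)^r$. Let $t=t_1\otimes\ldots\otimes t_r$ be diagonal, with some $t_j$ non-scalar. Among any $q$ basis vectors that differ only in the $j$th index, at least one lies outside a given eigenspace of $t$. So every eigenspace has codimension at least $q^{r-1}$.

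In particular, a non-trivial one-parameter subgroup of $T$ has at least $q^{r-1}$ nonzero weights. Split $(\ZZ/q\ZZ)^r$ into orbits of the translation by $(1,\ldots,1)$. Each orbit has $q$ elements, and the weights in an orbit sum to zero. At least $q^{r-2}$ orbits contain a nonzero weight, and each of them contains a negative one. Thus both conditions of Lemma~\ref{lsmall} follow from
$$
q^{r-2}\ge\frac{rq(q-1)}{2}+2.
$$
This inequality holds for $r=5$ and all $q\ge 2$. When $r$ increases by one, the left side at least doubles and the right side less than doubles. So it holds for all $r\ge 5$.

\smallskip

\emph{Spinors.} Let $e_1,\ldots,e_n$ be an orthonormal basis of $\KK^n$. The elements $\pm e_{i_1}\cdots e_{i_{2j}}$ of the Clifford algebra form a finite $2$-subgroup of $\Spin_n$. They commute up to sign and span the even Clifford algebra, over which $V$ is a simple module. By Lemma~\ref{lheis}, the image $H\subseteq G$ of this subgroup satisfies $\ed(H)=\dim V$.

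Put $k=\lfloor n/2\rfloor$. The weights of $V$ have multiplicity one and are of the form
$$
\tfrac12(s_1\varepsilon_1+\ldots+s_k\varepsilon_k),\qquad s_i=\pm1.
$$
For odd $n$ all signs occur, $\dim V=2^k$ and $u=k^2$. For even $n$ the product $s_1\cdots s_k$ is fixed, $\dim V=2^{k-1}$ and $u=k(k-1)$.

If $t\in T$ is non-scalar, then $\beta(t)\ne 1$ for some root $\beta$. There are at least $\frac14\dim V$ disjoint pairs of weights $\{\mu,\mu+\beta\}$. So every eigenspace of $t$ has codimension at least $\frac14\dim V$.

Let $\lambda=(l_1,\ldots,l_k)$ be a non-trivial one-parameter subgroup of $T$. By the above, it has at least $\frac14\dim V$ nonzero weights. We claim that at least $\frac18\dim V$ weights are negative. If $n$ is odd or $k$ is even, the weights are symmetric about zero, and the claim follows.

Let $n=2k$ with $k$ odd. Changing the signs $s_1,\ldots,s_{k-1}$ splits the weights of $\lambda$ into pairs with sum $s_kl_k$. If $l_k=0$, the weights are again symmetric. If $l_k\ne 0$, there are $\frac14\dim V$ pairs with negative sum. This proves the claim.

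Thus both conditions of Lemma~\ref{lsmall} follow from
$$
\tfrac18\dim V\ge u+2.
$$
For $n=21$ and $n=22$ this reads $128\ge 102$ and $128\ge 112$. When $n$ increases by two, the left side doubles and the right side less than doubles. So it holds for all $n\ge 21$.

In both cases Theorem~\ref{tmain} applies, and Theorem~\ref{tconn} is proved.

\section{Geometric interpretation}

Kishimoto, Prokhorov and Zaidenberg~\cite{KPZ} related $\GG_a$-actions on affine cones to cylinders in the underlying projective varieties. For the variety $Q=\Proj\KK[V]^G$, Proposition~\ref{pcyl} excludes all cylinders directly, with no condition on the polarization.

\begin{theorem}\label{tproj}
Let $G\subseteq\GL(V)$ be as in Theorem~\ref{tmain}, and assume that $V\setminus V^{\circ\circ}$ has codimension at least $2$. Then $Q$ contains no cylinder. In particular, this holds for the representations in Theorem~\ref{tconn}.
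\end{theorem}

\begin{proof}
The one-dimensional torus $S=\widehat G/G$ acts on $X\setminus\{o\}$ with finite stabilizers, and $Q$ is the geometric quotient. The set $\pi(V^{\circ\circ})$ consists of the points of $X^\circ$ with trivial stabilizer in $S$. It is an $S$-torsor over an open subset $Q^\circ\subseteq Q$. Hence $V^{\circ\circ}\to Q^\circ$ is a $\widehat G$-torsor.

The morphism $V\setminus\pi^{-1}(o)\to Q$ is surjective, and the preimage of $Q^\circ$ is $V^{\circ\circ}$. Comparing dimensions of fibers, we see that $Q\setminus Q^\circ$ has codimension at least $2$. Now we apply Proposition~\ref{pcyl} to the reductive group $\widehat G$. For the representations in Theorem~\ref{tconn}, the hypotheses were checked in Section~\ref{sconn}.
\end{proof}

A standard way to exclude cylinders in a Fano variety of Picard rank one is to show that its $\alpha$-invariant is at least $1$, see~\cite{CPPZ}. The following varieties are far from satisfying this condition.

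\begin{example}
Let $V=(\KK^2)^{\otimes r}$ with $r\ge 6$ even, and let $G$ be the image of $(\SL_2)^r$. Then $Q$ is a unirational Fano variety of Picard rank one and dimension $2^r-3r-1$. The tensor product of the symplectic forms on the factors gives an invariant quadratic form on $V$. It defines a prime divisor $D$ on $Q$, and $-K_Q\sim_{\QQ}2^{r-1}D$. Therefore
$$
\alpha(Q)\le 2^{1-r}.
$$
By Theorem~\ref{tproj}, the variety $Q$ contains no cylinder.
\end{example}

\end{document}
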